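\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\con}{/}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CR}{\mathrm{CR}}

\begin{document}

\title{A short proof that tangles need not split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Geelen's theorem that, for each element $e$ of a matroid $M$, at least one of $M\del e$ and $M\con e$ splits none of the tangles of $M$.
\end{abstract}

\maketitle

\section{Introduction}

Each tangle in a minor $N$ of a matroid $M$ induces a tangle of the same order in $M$. A tangle of $M$ that arises in this way from more than one tangle of $N$ is said to {\em split} in $N$; the definitions are in Section~\ref{sec:tangles}. We give a simpler proof of the following theorem of Geelen~\cite{Geelen}.

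\begin{theorem}\label{main}
For each element $e$ of a matroid $M$, there is a minor $N\in\{M\del e,\, M\con e\}$ in which no tangle of $M$ splits.
\end{theorem}

Geelen's proof goes through an auxiliary relation called adherence. To establish that relation he crosses a separation of $M\del e$ with a separation of $M\con e$ and takes the intersection of largest connectivity. He then works through the other three intersections, using the maximum and the minimum of the two orders and applying the Bixby--Coullard inequality twice.

We start instead from the intersection of {\em smallest} connectivity. One application of the inequality then gives three sets in a tangle that cover its ground set. The two orders are never compared and adherence is not needed. We also prove the inequality, so the argument rests only on basic properties of the rank function.

The use of the inequality and the final covering step are taken from~\cite{Geelen}. The device of choosing the smallest of four intersections is borrowed from Robertson and Seymour's proof that doubly robust separations do not cross~\cite{RS}. The same argument gives Geelen's theorem for pivot-minors; see Theorem~\ref{pm}.

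\section{Connectivity systems and tangles}\label{sec:tangles}

A {\em connectivity system} $K=(E,\lambda)$ consists of a finite set $E$ and a symmetric submodular function $\lambda$ from the subsets of $E$ to the non-negative integers. Following~\cite{GGRW}, a {\em tangle} of order $k$ in $K$ is a collection $\cT$ of sets $X\subseteq E$, each with $\lambda(X)<k$, such that
\begin{itemize}
\item whenever $\lambda(X)<k$, precisely one of $X$ and $E\setminus X$ is in $\cT$,
\item $E$ is not the union of three members of $\cT$ (repetitions allowed), and
\item $E\setminus\{x\}\notin\cT$ for each $x\in E$.
\end{itemize}
Note that if $X\subseteq A\in\cT$ and $\lambda(X)<k$, then $X\in\cT$, since otherwise $A$ and $E\setminus X$ would be members of $\cT$ covering $E$.

We say that $K$ {\em dominates} a connectivity system $K_0=(F,\lambda_0)$ if $F\subseteq E$ and $\lambda_0(X\cap F)\le\lambda(X)$ for every $X\subseteq E$. In that case each tangle $\cT_0$ of order $k$ in $K_0$ {\em induces} the tangle
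$$\{X\subseteq E \,:\, \lambda(X)<k \mbox{ and } X\cap F\in\cT_0\}$$
of order $k$ in $K$. A tangle of order $k$ in $K$ {\em splits} in $K_0$ if it is induced by two different tangles of order $k$ in $K_0$. By definition, these two tangles agree on every set $X\subseteq F$ with $\lambda(X)<k$.

\begin{lemma}\label{key}
Let $K=(E,\lambda)$ be a connectivity system that dominates both $K_1=(F,\lambda_1)$ and $K_2=(F,\lambda_2)$. If
\begin{equation}\label{ineq}
\lambda(A_1\setminus A_2)+\lambda(A_2\setminus A_1)\le\lambda_1(A_1)+\lambda_2(A_2)+1
\end{equation}
for all $A_1,A_2\subseteq F$, then, for some $i\in\{1,2\}$, no tangle of $K$ splits in $K_i$.
\end{lemma}

\begin{proof}
Suppose that, for each $i\in\{1,2\}$, some tangle of $K$, of order $k_i$ say, splits into tangles $\cT_i$ and $\cT'_i$ in $K_i$. Choose sets $A_1$ and $A_2$, with $A_i$ in exactly one of $\cT_i$ and $\cT'_i$, so as to minimize $\lambda(A_1\cap A_2)$.

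Since $\lambda_i(A_i)\le k_i-1$, the right side of~(\ref{ineq}) is less than $k_1+k_2$. So, by symmetry, we may assume that $\lambda(A_1\setminus A_2)<k_1$. As $F\setminus A_2$ was also a candidate for $A_2$, we have
$$\lambda(A_1\cap A_2)\le\lambda(A_1\setminus A_2)<k_1.$$

Say that $A_1\in\cT_1$ and $F\setminus A_1\in\cT'_1$. The subsets $A_1\cap A_2$ and $A_1\setminus A_2$ of $A_1$ are in $\cT_1$, because $\lambda_1\le\lambda$ on subsets of $F$. Since $\cT_1$ and $\cT'_1$ agree wherever $\lambda<k_1$, they are also in $\cT'_1$. Together with $F\setminus A_1$, they give three members of $\cT'_1$ that cover $F$, a contradiction.
\end{proof}

\section{Matroids}

Let $M$ be a matroid with ground set $E$ and rank function $r$. The tangles of $M$ are those of the connectivity system $K(M)=(E,\lambda_M)$, where
$$\lambda_M(X)=r(X)+r(E\setminus X)-r(M)+1.$$
For each minor $N$ of $M$, we have $\lambda_N(X\cap E(N))\le\lambda_M(X)$ for all $X\subseteq E$; see~\cite[Corollary~8.2.5]{Oxley}. That is, $K(M)$ dominates $K(N)$. This standard fact is already needed to state Theorem~\ref{main}.

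It remains to check~(\ref{ineq}). This is the Bixby--Coullard inequality (see~\cite[Lemma~8.5.3]{Oxley}) with one set complemented, and we include the usual proof.

\begin{lemma}\label{BC}
If $e\in E$ and $A,B\subseteq E\setminus\{e\}$, then
$$\lambda_M(A\setminus B)+\lambda_M(B\setminus A)\le\lambda_{M\del e}(A)+\lambda_{M\con e}(B)+1.$$
\end{lemma}

\begin{proof}
Let $A'$ and $B'$ be the complements of $A$ and $B$ in $E\setminus\{e\}$. Since $r(M\del e)\le r(M)$ and $r(\{e\})\le 1$, we have
\begin{align*}
\lambda_{M\del e}(A)&\ge r(A)+r(A')-r(M)+1,\\
\lambda_{M\con e}(B)&\ge r(B\cup\{e\})+r(B'\cup\{e\})-r(M).
\end{align*}
By submodularity,
\begin{align*}
r(A)+r(B'\cup\{e\})&\ge r(A\setminus B)+r(E\setminus(B\setminus A)),\\
r(A')+r(B\cup\{e\})&\ge r(B\setminus A)+r(E\setminus(A\setminus B)).
\end{align*}
The sum of these four inequalities is the required one.
\end{proof}

Theorem~\ref{main} now follows from Lemma~\ref{key}, with $K=K(M)$, $K_1=K(M\del e)$, and $K_2=K(M\con e)$.

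\section{Pivot minors}

For a simple graph $G=(V,E)$, let $\rho_G(X)$ be the rank over GF$(2)$ of the submatrix of the adjacency matrix with rows $X$ and columns $V\setminus X$. Write $G\times e$ for the result of pivoting on an edge $e$, as defined by Oum~\cite{Oum}. He shows that $\CR(G)=(V,\rho_G)$ is a connectivity system and that pivoting does not change it. Deleting a vertex only passes to submatrices, so $\CR(G)$ dominates both $\CR(G-v)$ and $\CR((G\times e)-v)$ for each vertex $v$.

The counterpart of Lemma~\ref{BC} is the following result of Oum~\cite[Lemma~4.4]{Oum}, again with one set complemented.

\begin{lemma}\label{pm-ineq}
If $e=vw$ is an edge of a simple graph $G$ and $A,B\subseteq V(G)\setminus\{v\}$, then
$$\rho_G(A\setminus B)+\rho_G(B\setminus A)\le\rho_{G-v}(A)+\rho_{(G\times e)-v}(B)+1.$$
\end{lemma}

Lemmas~\ref{key} and~\ref{pm-ineq} give the pivot-minor theorem of~\cite{Geelen}.

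\begin{theorem}\label{pm}
For each edge $e=vw$ of a simple graph $G$, at least one of $\CR(G-v)$ and $\CR((G\times e)-v)$ splits none of the tangles of $\CR(G)$.
\end{theorem}

\end{document}
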